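\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks=true,linktoc=all]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ax}{Axiom}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Span}{\mathbf{Span}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\To}{\Rightarrow}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Generic Bicategories as Bicategories of Spans}
\author{Claude}
\date{Autonomous unpublished manuscript}

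\begin{abstract}
Walker characterized bicategories of spans as the generic bicategories
which satisfy two further axioms. We show that a representation by spans
needs neither axiom: a bicategory is generic if and only if it is equivalent
to a bicategory of spans, composed by pullback, whose hom-categories are
multireflective among all spans.

We then determine what the axioms add. A single existence condition singles
out the bicategories of all spans between the objects of a full subcategory.
Walker's first axiom, which already implies genericity, holds exactly when
this subcategory is monoreflective. In particular it does not imply the second.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\cE$ be a category with pullbacks. In B\'enabou's bicategory
$\Span(\cE)$ \cite{Ben}, a 1-cell $(s,t)\colon X\to Z$ between objects of
$\cE$ is a diagram
\[
\xymatrix@R=1em{ & T\ar[ld]_{s}\ar[rd]^{t}\\ X && Z}
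\]
with \emph{vertex} $T$ and \emph{legs} $s$ and $t$. A 2-cell is a map of
vertices commuting with the legs, and 1-cells compose by pullback.

This bicategory can be recognized abstractly in several ways. Dawson, Par\'e
and Pronk describe it by universal properties \cite{DPP}. For finitely
complete $\cE$, Lack, Walters and Wood characterize it among cartesian
bicategories by conditions on comonads \cite{LWW}, and Aleiferi gives a
counterpart for double categories \cite{Ale}. Our starting point is the
characterization of Walker \cite{WalSpans}, which requires no products and is
phrased in terms of his generic bicategories \cite{WalGen}.

Write composition of 1-cells in a bicategory $\cC$ in diagrammatic order. A
\emph{factorization} of $c\colon X\to Z$ through $Y$ consists of 1-cells
$a\colon X\to Y$ and $b\colon Y\to Z$ and a 2-cell $\gamma\colon c\To a;b$.
A morphism from it to $\gamma'\colon c\To a';b'$ is a pair of 2-cells
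$\alpha\colon a\To a'$ and $\beta\colon b\To b'$ with
$(\alpha;\beta)\gamma=\gamma'$. A factorization is \emph{generic} if it is
initial in its connected component of this category, and $\cC$ is
\emph{generic} if every such component contains a generic factorization.
Examples include $\Span(\cE)$, ordinary categories, cartesian monoidal
categories, finite sets and bijections under disjoint union, and polynomials
with cartesian 2-cells; see \cite{WalGen}.

To state Walker's theorem, fix a factorization $\delta\colon c\To l;r$
through $Y$. A \emph{$\delta$-decomposition} of a factorization
$\gamma\colon c\To a;b$ (through any object) consists of a generic
$\eta\colon 1_Y\To h;k$ and 2-cells $\alpha\colon l;h\To a$ and
$\beta\colon k;r\To b$ such that $\gamma$ is the composite
\[
\xymatrix@C=3em{c\ar@{=>}[r]^-{\delta} & l;r\ar@{=>}[r]^-{l;\eta;r} &
l;h;k;r\ar@{=>}[r]^-{\alpha;\beta} & a;b.}
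\]
Decompositions $(\eta,\alpha,\beta)$ and $(\eta',\alpha',\beta')$ are
\emph{isomorphic} if there is an isomorphism of factorizations
$(\theta,\xi)\colon\eta\to\eta'$ with $\alpha=\alpha'(l;\theta)$ and
$\beta=\beta'(\xi;r)$. We call $\delta$ \emph{weakly universal} if every
factorization of $c$ has a $\delta$-decomposition, and \emph{universal} if
these decompositions are also unique up to isomorphism. An \emph{initial
generic} is a factorization which is universal, generic and invertible.
Walker's axioms are then as follows.

\begin{ax}[Initial generics exist]\label{ax1}
Each 1-cell has a factorization which is an initial generic.
\end{ax}

\begin{ax}[Initial generics are inherited]\label{ax2}
If $\delta\colon c\To l;r$ is an initial generic and $\eta\colon1\To h;k$
occurs in a $\delta$-decomposition, then the identity 2-cells on $l;h$ and on
$k;r$, regarded as factorizations, are initial generics.
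\end{ax}

He proves that $\cC$ is equivalent to $\Span(\cE)$ for some $\cE$ with
pullbacks if and only if $\cC$ is generic and satisfies both axioms
\cite[Theorem 2.8.1]{WalSpans}. His proof recovers $\cE$ from the left
adjoints in $\cC$, and so needs each vertex to be an object of $\cC$. We will
instead construct the vertices from the 1-cells, which can be done with no
axioms at all.

The resulting bicategories of spans have the following form. Let $\cE$ be
any category, and write $\Sp(X,Z)$ for the category of spans from $X$ to $Z$
in $\cE$. A \emph{span system} $\cS$ in $\cE$ consists of a full subcategory
$\cD\subseteq\cE$ and full replete subcategories
$\cS(X,Z)\subseteq\Sp(X,Z)$ for $X,Z\in\cD$, such that
\begin{itemize}
\item the identity span on each object of $\cD$ lies in $\cS$;
\item for composable spans in $\cS$, the pullback defining their composite
exists in $\cE$, and the composite lies in $\cS$.
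\end{itemize}
These data form a bicategory $\Span(\cS)$ with the objects of $\cD$. We call
$\cS$ \emph{multireflective} if each $\cS(X,Z)\subseteq\Sp(X,Z)$ is
multireflective in the sense of Diers \cite{Die}. This means that for each
$\sigma\in\Sp(X,Z)$, every connected component of the comma category
$\sigma\downarrow\cS(X,Z)$ has an initial object. For instance, partial
functions form a multireflective system in sets: a span $(f,g)$ has a
reflection into partial functions if $g$ is constant on the fibres of $f$,
and maps to no partial function otherwise.

Our main result, Theorem \ref{main}, is that \emph{the generic bicategories
are exactly those equivalent to $\Span(\cS)$ for a multireflective span
system $\cS$}. Moreover, there is a canonical choice of $\cS$.

The simplest systems are the \emph{full} ones, which contain every span
between objects of $\cD$. Accordingly, by a \emph{pair} $(\cE,\cD)$ we mean a
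category $\cE$ with a full subcategory $\cD$ such that pullbacks over objects
of $\cD$ exist, and every object of $\cE$ has a morphism to an object of
$\cD$. (The last condition only discards objects which are never vertices.)
We write $\Span(\cE,\cD)$ for the bicategory given by the full system. When
$\cD=\cE$ this is $\Span(\cE)$, and when $\cD$ consists of a terminal object
it is the cartesian monoidal category $\cE$. We will see that fullness
corresponds to the following condition, which involves neither uniqueness nor
invertibility.

\begin{ax}[Every 1-cell is reversible]\label{ax3}
For each 1-cell $c\colon X\to Z$ there are 1-cells $p,q\colon X\to Z$ and
$d\colon Z\to X$ and a 2-cell $\gamma\colon c\To p;d;q$ such that the
factorization $\gamma\colon c\To p;(d;q)$ lies in the component of the right
unitor $c\To c;1_Z$, and $\gamma\colon c\To(p;d);q$ lies in the component of
the left unitor $c\To 1_X;c$.
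\end{ax}

The remaining parts of Walker's axioms then measure how close $\cD$ is to
$\cE$. Each row of the following table is an exact characterization
(Theorems \ref{main}, \ref{pairs} and \ref{spans}), and each row describes a
strictly smaller class than the one above it.
\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l}
Condition on $\cC$ & Form of $\cC$\\ \hline
generic & $\Span(\cS)$, $\cS$ multireflective\\
generic, Axiom \ref{ax3} & $\Span(\cE,\cD)$\\
generic, weakly universal factorizations & $\Span(\cE,\cD)$, $\cD$ weakly reflective\\
universal factorizations & $\Span(\cE,\cD)$, $\cD$ reflective\\
Axiom \ref{ax1} & $\Span(\cE,\cD)$, $\cD$ monoreflective\\
Axioms \ref{ax1} and \ref{ax2} & $\Span(\cE)$
\end{tabular}
\end{center}
The last row is Walker's theorem, without its hypothesis of genericity.

Our construction has several precedents. For an ordinary category, the
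category of vertices is the twisted arrow category (or its opposite,
depending on convention), and the representation of a category by spans in
its twisted arrow category is known; see \cite{Err}, \cite[Theorem A]{HHLN}
and \cite{Tw}. Colimits like those defining our hom-sets, in a one-sided
form, are used for monoidal categories in \cite{HT}. Grandis and Par\'e
represent double categories by spans whose vertices are tabulators, which are
assumed to exist \cite{GP}. Finally, Street presents polynomials as spans in
a bicategory \cite{Str} (see also \cite{BG}), whereas Theorem \ref{main}
presents polynomials with cartesian 2-cells as spans in an ordinary category.

\section{Characterizing generic bicategories}

We first attach to any bicategory a category of vertices, in which each
1-cell determines a span. We then show that genericity alone forces
composition to be by pullback and 2-cells to be morphisms of spans. Once this
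is known, the axioms can be studied by calculating with spans.

\subsection{Preliminaries}

All categories and bicategories are small relative to some universe, and
equivalence of bicategories means biequivalence. The conditions we place on
$\cC$ are invariant under biequivalence. We suppress associativity and unit
constraints, as the coherence theorem permits. Vertical composition of
2-cells and composition in ordinary categories are written by juxtaposition,
in the usual order. For parallel spans $\sigma$ and $\tau$ we write
$\Sp(\sigma,\tau)$ for the set of morphisms between them.

A morphism $u\colon T\to Y$ with $Y\in\cD$ is a \emph{weak reflection} into
$\cD$ if every morphism from $T$ to an object of $\cD$ factors through $u$,
and a \emph{reflection} if it always does so uniquely. The subcategory $\cD$
is \emph{weakly reflective}, \emph{reflective} or \emph{monoreflective} if
every object has, respectively, a weak reflection, a reflection or a monic
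reflection.

A set-valued functor is \emph{familial} if it is a coproduct of
representables, or equivalently if each component of its category of elements
has an initial object. Thus $\cC$ is generic when all the functors
$\cC(c,-;-)$ are familial, and $\cS$ is multireflective when all the functors
$\Sp(\sigma,-)$ on $\cS(X,Z)$ are familial. We use the following elementary
facts freely.
\begin{itemize}
\item A summand of a familial functor is familial.
\item The colimit of a set-valued functor is the set of components of its
category of elements. For a representable this is a singleton.
\item For functors of separate variables,
$\colim_{p,q}(Pp\times Qq)\cong\colim P\times\colim Q$.
\end{itemize}
We need one lemma from the theory of generic bicategories, and recall its
proof.

\begin{lem}[{\cite[Lemma 11]{WalGen}}]\label{unit}
Suppose $\cC$ is generic. For each 1-cell $c$ there are a generic
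$\delta\colon c\To n;c$ and a 2-cell $\varepsilon\colon n\To1$ with
$(\varepsilon;c)\delta=1_c$. Dually, there are a generic
$\delta'\colon c\To c;n'$ and a 2-cell $\varepsilon'\colon n'\To1$ with
$(c;\varepsilon')\delta'=1_c$.
\end{lem}

\begin{proof}
Take a generic $\delta\colon c\To n;r$ with a morphism
$(\varepsilon,\varphi)$ to the left unitor, and put
$\psi=(\varepsilon;r)\delta\colon c\To r$. Then $\varphi\psi=1_c$. Both
$(\varepsilon,1_r)$ and $(\varepsilon,\psi\varphi)$ are morphisms from
$\delta$ to the factorization $\psi\colon c\To1;r$, so $\psi\varphi=1_r$. Now
replace $\delta$ by $(n;\varphi)\delta$.
\end{proof}

\subsection{Multireflective span systems are generic}

Let $a\colon X\to Y$ and $b\colon Y\to Z$ be spans in a span system, and let
$(f,h)\colon X\to Z$ be any span, with vertex $T$. The universal property of
the pullback gives a bijection
\begin{equation}\label{pairing}
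\Sp\big((f,h),a;b\big)\cong\sum_{g\colon T\to Y}
\Sp\big((f,g),a\big)\times\Sp\big((g,h),b\big)
\end{equation}
natural in $a$ and $b$. We write $\langle u,v\rangle$ for the morphism
corresponding to $(g,u,v)$, and call $g$ its \emph{middle leg}. One direction
of the main theorem follows at once.

\begin{lem}\label{easy}
If $\cS$ is multireflective, then $\Span(\cS)$ is generic.
\end{lem}

\begin{proof}
The two factors in each summand of \eqref{pairing} are familial in $a$ and in
$b$ respectively. Distributing products over coproducts exhibits the right
side as a coproduct of representables on $\cS(X,Y)\times\cS(Y,Z)$.
\end{proof}

\begin{rem}\label{fullgen}
In $\Span(\cE,\cD)$ each summand of \eqref{pairing} is representable. Hence
two factorizations of $(s,t)$ through $Y$ lie in the same component exactly
when they have the same middle leg, and $\langle u,v\rangle$ is generic
exactly when $u$ and $v$ are invertible. Up to isomorphism, the generics are
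therefore the 2-cells
\[
\langle1,1\rangle\colon(s,t)\To(s,g);(g,t).
\]
\end{rem}

\subsection{Every 1-cell has a vertex}

Let $\cC$ be any bicategory. Its \emph{category of vertices} $\cV=\cV(\cC)$
has the 1-cells of $\cC$ as objects. For $c\colon X\to Z$ and
$d\colon Y\to Y'$ we put
\[
\cV(c,d)=\colim_{p\in\cC(X,Y),\ q\in\cC(Y',Z)}\cC(c,\,p;d;q).
\]
A morphism $c\to d$ is thus a class $[p,\gamma,q]$ with
$\gamma\colon c\To p;d;q$, subject to the relations
\begin{equation}\label{rel}
[p,\gamma,q]=[p',(\alpha;d;\beta)\gamma,q']
\qquad(\alpha\colon p\To p',\ \beta\colon q\To q').
\end{equation}
The identity of $c$ is $[1,1_c,1]$, and composition is given by
\[
[p',\gamma',q']\,[p,\gamma,q]=[\,p;p',\ (p;\gamma';q)\gamma,\ q';q\,].
\]
This respects \eqref{rel} by the interchange law, and is associative and
unital. Note that $\cV(c,1_Y)$ is the set of components of the category of
factorizations of $c$ through $Y$.

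For $c\colon X\to Z$, for a 2-cell $\varphi\colon c\To c'$, and for composable
1-cells $a$ and $b$, define morphisms of $\cV$ by
\begin{gather*}
s_c=[1,1_c,c]\colon c\to1_X,\qquad t_c=[c,1_c,1]\colon c\to1_Z,\qquad
J\varphi=[1,\varphi,1]\colon c\to c',\\
\pi_1=[1,1_{a;b},b]\colon a;b\to a,\qquad
\pi_2=[a,1_{a;b},1]\colon a;b\to b.
\end{gather*}
Thus $s_c$ and $t_c$ are the components of the left and right unitors. For
any morphism $[p,\gamma,q]\colon c\to d$ we have
\begin{equation}\label{legs}
s_d\,[p,\gamma,q]=[p,\gamma,d;q],\qquad t_d\,[p,\gamma,q]=[p;d,\gamma,q].
\end{equation}

\begin{lem}\label{J}
The assignments $c\mapsto Jc=(s_c,t_c)$ and $\varphi\mapsto J\varphi$ define
functors from $\cC(X,Z)$ to the category of spans from $1_X$ to $1_Z$ in
$\cV$, which send identity 1-cells to identity spans. The morphisms $\pi_1$
and $\pi_2$ are natural in $a$ and $b$, and
\[
s_a\pi_1=s_{a;b},\qquad t_a\pi_1=s_b\pi_2,\qquad t_b\pi_2=t_{a;b}.
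\]
\end{lem}

\begin{proof}
By \eqref{legs} and \eqref{rel} we have
$s_{c'}J\varphi=[1,\varphi,c']=[1,1_c,c]=s_c$, and dually
$t_{c'}J\varphi=t_c$. For $\alpha\colon a\To a'$ and $\beta\colon b\To b'$ we
have
\[
\pi_1J(\alpha;\beta)=[1,\alpha;\beta,b']=[1,\alpha;b,b]=(J\alpha)\pi_1,
\]
and dually for $\pi_2$. The remaining claims are immediate from the
definitions and \eqref{legs}.
\end{proof}

\subsection{Composition is by pullback}

Now suppose $\cC$ is generic. For $m\in\cV(c,1_Y)$, let
$\delta_m\colon c\To l_m;r_m$ denote any generic in the component $m$. Then
$(\alpha,\beta)\mapsto(\alpha;\beta)\delta_m$ is a bijection
\begin{equation}\label{component}
\cC(l_m,a)\times\cC(r_m,b)\cong
\{\gamma\colon c\To a;b\mid[a,\gamma,b]=m\}
\end{equation}
natural in $a$ and $b$. This allows us to separate the two variables in the
colimit defining $\cV$. For $l$ and $a$ with a common codomain, and $r$ and
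$b$ with a common domain, put
\[
L(l,a)=\colim_p\cC(l,\,p;a),\qquad R(r,b)=\colim_q\cC(r,\,b;q).
\]
We write their elements as $[p,\alpha]$ and $[\beta,q]$.

\begin{lem}\label{fibres}
Suppose $\cC$ is generic. Let $a\colon W\to Y$ and $b\colon Y\to W'$ be
1-cells, and let $m\in\cV(c,1_Y)$. There are bijections, natural in $a$ and
$b$, as follows:
\begin{enumerate}
\item $L(l_m,a)\times R(r_m,b)\cong\{z\in\cV(c,a;b)\mid t_a\pi_1z=m\}$,
sending $([p,\alpha],[\beta,q])$ to $[p,(\alpha;\beta)\delta_m,q]$;
\item $L(l_m,a)\cong\{x\in\cV(c,a)\mid t_ax=m\}$, sending $[p,\alpha]$ to
$[p,(\alpha;r_m)\delta_m,r_m]$;
\item $R(r_m,b)\cong\{y\in\cV(c,b)\mid s_by=m\}$, sending $[\beta,q]$ to
$[l_m,(l_m;\beta)\delta_m,q]$.
\end{enumerate}
\end{lem}

\begin{proof}
For $z=[p,\gamma,q]\colon c\to a;b$ we have $t_a\pi_1z=[p;a,\gamma,b;q]$. The
functor $(p,q)\mapsto\cC(c,p;a;b;q)$ is the coproduct, over
$m\in\cV(c,1_Y)$, of the subfunctors on which this class equals $m$. By
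\eqref{component}, the subfunctor indexed by $m$ is isomorphic to
\[
(p,q)\mapsto\cC(l_m,p;a)\times\cC(r_m,b;q).
\]
Taking colimits gives (1). The set $R(r_m,1_Y)$ is the colimit of a
representable, and so has the single element $[1_{r_m},r_m]$. Hence (2) is
the case $b=1_Y$ of (1). Dually, since $t_a\pi_1=s_b\pi_2$, (3) is the case
$a=1_Y$.
\end{proof}

\begin{cor}\label{pullback}
Suppose $\cC$ is generic. For all $a\colon W\to Y$ and $b\colon Y\to W'$, the
square
\[
\xymatrix{a;b\ar[r]^{\pi_2}\ar[d]_{\pi_1} & b\ar[d]^{s_b}\\
a\ar[r]_{t_a} & 1_Y}
\]
is a pullback in $\cV$.
\end{cor}

\begin{proof}
Apply $\cV(c,-)$ and consider the fibres over $m\in\cV(c,1_Y)$. By
\eqref{rel},
\[
\pi_1[p,(\alpha;\beta)\delta_m,q]=[p,(\alpha;\beta)\delta_m,b;q]
=[p,(\alpha;r_m)\delta_m,r_m],
\]
and dually for $\pi_2$. So the bijections of Lemma \ref{fibres} identify the
maps induced by $\pi_1$ and $\pi_2$ with the two projections of
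$L(l_m,a)\times R(r_m,b)$.
\end{proof}

\subsection{The 2-cells are the morphisms of spans}

We next compute the morphisms into $Jd$ from an arbitrary span. We begin with
spans having one leg in common with some $Jc$.

\begin{lem}\label{reflect}
Suppose $\cC$ is generic, and let $c\colon X\to Z$ and $m\in\cV(c,1_Y)$. Then
$u_m=[1,\delta_m,r_m]\colon c\to l_m$ is a morphism of spans
$(s_c,m)\to Jl_m$. For $d\colon X\to Y$, every morphism of spans
$(s_c,m)\to Jd$ equals $(J\varphi)u_m$ for a unique
$\varphi\colon l_m\To d$. Dually, there is a morphism $(m,t_c)\to Jr_m$ with
the corresponding property.
\end{lem}

\begin{proof}
Choose $\delta\colon c\To n;c$ and $\varepsilon$ as in Lemma \ref{unit}, so
that $\delta$ is a generic in the component $s_c$. Lemma \ref{fibres}(3)
gives a bijection from $R(c,d)$ to the set of $y\colon c\to d$ with
$s_dy=s_c$. It sends $[\beta,q]$ to
\[
y=[n,(n;\beta)\delta,q]=[1,(\varepsilon;\beta)\delta,q]=[1,\beta,q],
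\]
and for this $y$ we have $t_dy=[d,\beta,q]$. By \eqref{component}, the part
of $R(c,d)$ on which $[d,\beta,q]=m$ is
\[
\colim_q\big(\cC(l_m,d)\times\cC(r_m,q)\big)\cong\cC(l_m,d).
\]
We have therefore found a bijection $\cC(l_m,d)\cong\Sp((s_c,m),Jd)$. It
sends $\varphi$ to $[1,(\varphi;r_m)\delta_m,r_m]=(J\varphi)u_m$, and in
particular sends the identity of $l_m$ to $u_m$. The dual statement follows
by reversing the 1-cells of $\cC$.
\end{proof}

\begin{cor}\label{ff}
If $\cC$ is generic, then the functors $J$ are fully faithful.
\end{cor}

\begin{proof}
Take $m=t_c$, and take for $\delta_m$ the generic $\delta'\colon c\To c;n'$
of Lemma \ref{unit}. Then
$u_m=[1,\delta',n']=[1,(c;\varepsilon')\delta',1]$ is the identity of $c$, and
the claim is Lemma \ref{reflect}.
\end{proof}

\begin{lem}\label{multi}
Suppose $\cC$ is generic. For every span $(f,g)$ from $1_Y$ to $1_{Y'}$ in
$\cV$, the functor $d\mapsto\Sp((f,g),Jd)$ on $\cC(Y,Y')$ is familial.
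\end{lem}

\begin{proof}
Let $c$ be the vertex of the span. The given functor is a summand of
$d\mapsto\{y\in\cV(c,d)\mid s_dy=f\}$, namely the summand on which $t_dy=g$.
By Lemma \ref{fibres}(3), the latter functor is $R(r_f,-)$. Applying
\eqref{component} to the 1-cell $r_f$ gives
\[
R(r_f,d)\cong\sum_{m\in\cV(r_f,1_{Y'})}
\colim_q\big(\cC(l_m,d)\times\cC(r_m,q)\big)
\cong\sum_{m\in\cV(r_f,1_{Y'})}\cC(l_m,d)
\]
naturally in $d$. So $R(r_f,-)$ is familial, and hence so are its summands.
\end{proof}

Call a span system \emph{reduced} if
\begin{itemize}
\item every object of $\cE$ is the vertex of a span in $\cS$;
\item whenever $(s,t)\in\cS$ has vertex $T$, and $h\colon T\to Y$ has
$Y\in\cD$, both $(s,h)$ and $(h,t)$ have reflections into $\cS$.
\end{itemize}
The full system of a pair is reduced, for example. Our results so far combine
as follows.

\begin{prop}\label{canonical}
Suppose $\cC$ is generic. The objects $1_X$, together with the spans
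isomorphic to some $Jc$, form a reduced multireflective span system
$\cS_{\cC}$ in $\cV(\cC)$. The functors $J$ define a biequivalence
$\cC\to\Span(\cS_{\cC})$.
\end{prop}

\begin{proof}
By Lemma \ref{J} and Corollary \ref{pullback}, $\cS_{\cC}$ is a span system,
$J$ preserves identity 1-cells, and there are natural isomorphisms
$\langle\pi_1,\pi_2\rangle\colon J(a;b)\to Ja;Jb$. The two resulting
morphisms $J(a;b;c)\to Ja;Jb;Jc$ agree, since both have projections
\[
[1,1,b;c],\qquad[a,1,c],\qquad[a;b,1,1].
\]
The unit axioms hold since $\pi_2\colon1;a\to a$ and $\pi_1\colon a;1\to a$
are identities. Thus $J$ is a pseudofunctor. It is bijective on objects, and
is locally an equivalence by Corollary \ref{ff}. It follows that $\cS_{\cC}$
is multireflective by Lemma \ref{multi}. It is reduced by Lemma
\ref{reflect} and the fact that $c$ is the vertex of $Jc$.
\end{proof}

\subsection{A reduced system is determined by its bicategory}

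Different span systems can present the same bicategory. The following lemma
shows that $\cS_{\cC}$ is essentially the only reduced one.

\begin{lem}\label{unique}
\leavevmode
\begin{enumerate}
\item If $\cS$ is a reduced span system in $\cE$, there is an equivalence
$\Phi\colon\cV(\Span(\cS))\to\cE$ which sends each object $1_X$ to $X$ and
each span $Jc$ to $c$.
\item A biequivalence $F\colon\cC\to\cC'$ induces an equivalence
$\cV(\cC)\to\cV(\cC')$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $c=(s,t)$ and $d=(f,g)$ be spans in $\cS$ with vertices $T$ and $U$.
For $p,q\in\cS$, a 2-cell $\gamma\colon c\To p;d;q$ amounts to a morphism
$w\colon T\to U$ together with morphisms of spans $(s,fw)\to p$ and
$(gw,t)\to q$. Define $\Phi c=T$ and $\Phi[p,\gamma,q]=w$. This is a functor,
it is surjective on objects, and it sends $s_c$ to $s$ and $t_c$ to $t$.
Moreover,
\[
\cV(c,d)\cong\sum_{w\colon T\to U}\
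\colim_p\Sp\big((s,fw),p\big)\times\colim_q\Sp\big((gw,t),q\big).
\]
As $\cS$ is reduced, these are colimits of representables. So each summand is
a singleton, and $\Phi$ is fully faithful.

(2) The assignment $[p,\gamma,q]\mapsto[Fp,F\gamma,Fq]$, with the constraints
of $F$ inserted, is a functor. It is fully faithful because $F$ is locally an
equivalence. Every 1-cell of $\cC'$ is isomorphic to some $e;Fc;e'$ with $e$
and $e'$ equivalences, so it suffices to see that
$[e,1,e']\colon e;Fc;e'\to Fc$ is invertible. Composition with this morphism
is the map of colimits induced by the equivalences of categories
$p\mapsto p;e$ and $q\mapsto e';q$, and is therefore bijective.
\end{proof}

\subsection{Reversibility gives all spans}

By \eqref{legs}, the data in Axiom \ref{ax3} represent precisely a morphism
of spans $[p,\gamma,q]\colon(t_c,s_c)\to Jd$. The axiom thus asks that the
transpose of each span in $\cS_{\cC}$ map to some span in $\cS_{\cC}$. We
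show in two steps that this forces the system to be full. The categories
$\cI(T)$ used in the first step are analogues of the intervals of
factorizations studied, following Lawvere, in \cite{GKT}.

\begin{lem}\label{groupoid}
Let $\cS$ be a reduced multireflective span system. Suppose that for each
$(s,t)\in\cS$, the span $(t,s)$ has a morphism to a span in $\cS$. Then every
span between objects of $\cD$ has a reflection into $\cS$.
\end{lem}

\begin{proof}
For $T\in\cE$ define a category $\cI(T)$ as follows. Its objects are the
morphisms $f\colon T\to X$ with $X\in\cD$. An arrow $f\to g$ is a connected
component of $(f,g)\downarrow\cS$, and we write $[u]$ for the component of
$u\colon(f,g)\to a$. The composite of $[u]\colon f\to g$ and
$[v]\colon g\to h$ is $[\langle u,v\rangle]$, which is well defined by
naturality of \eqref{pairing}. The identity of $f$ is the component of
$f\colon(f,f)\to(1_X,1_X)$. The associators and unitors of $\Span(\cS)$ show
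that this composition is associative and unital. Each $w\colon T'\to T$
induces a functor $w^*\colon\cI(T)\to\cI(T')$, given by $f\mapsto fw$ and
$[u]\mapsto[uw]$.

Let $a=(s,t)\in\cS$ have vertex $U$. As $\cS$ is reduced, $s$ is initial and
$t$ is terminal in $\cI(U)$. By hypothesis there is an arrow $t\to s$, and it
must then be inverse to $[1_a]\colon s\to t$. An arbitrary arrow $[u]$ of
$\cI(T)$, with $u\colon(f,g)\to a$, equals $u^*[1_a]$. Hence each $\cI(T)$ is
a groupoid.

Since $T$ is itself the vertex of a span in $\cS$, this groupoid has an
initial object. It therefore has exactly one arrow from any $f$ to any $g$.
Thus $(f,g)\downarrow\cS$ has exactly one component, and this has an initial
object as $\cS$ is multireflective.
\end{proof}

\begin{lem}\label{full}
Let $\cS$ be a span system such that every object of $\cE$ is the vertex of a
span in $\cS$, and every span between objects of $\cD$ has a reflection into
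$\cS$. Then $\cS$ is full.
\end{lem}

\begin{proof}
Let $(f,g)$ be a span between objects of $\cD$, with vertex $T$. Let
$u\colon(f,g)\to e$ be its reflection, where $e=(f',g')$ has vertex $U$. We
must show that $u$ is invertible.

We first claim that a morphism $x\colon U\to Y$ with $Y\in\cD$ is determined
by $xu$. Fix $h\colon T\to Y$ and take reflections $v_1\colon(f,h)\to a$ and
$v_2\colon(h,g)\to b$. There is a unique $w\colon e\to a;b$ with
$wu=\langle v_1,v_2\rangle$. Let $z\colon U\to Y$ be its middle leg. Now
suppose $xu=h$, and choose morphisms $x_1\colon(f',x)\to a'$ and
$x_2\colon(x,g')\to b'$ with $a',b'\in\cS$. Then $x_1u=\alpha v_1$ and
$x_2u=\beta v_2$ for some $\alpha\colon a\to a'$ and $\beta\colon b\to b'$,
so that
\[
\langle x_1,x_2\rangle u=(\alpha;\beta)\langle v_1,v_2\rangle
=(\alpha;\beta)wu.
\]
Since $u$ is a reflection and $a';b'\in\cS$, we get
$\langle x_1,x_2\rangle=(\alpha;\beta)w$. Comparing middle legs gives $x=z$,
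which proves the claim.

Next we construct a retraction of $u$. Choose $c=(s,t)\in\cS$ with vertex
$T$, and morphisms $(f,s)\to p$ and $(t,g)\to q$ with $p,q\in\cS$. Together
with $1_T$, these define a morphism $(f,g)\to p;c;q$, which factors through
$u$. Composing the resulting morphism $e\to p;c;q$ with the projection to the
vertex of $c$ gives $v\colon U\to T$ with $vu=1_T$.

Finally, $fvu=f'u$ and $gvu=g'u$, so the claim gives $fv=f'$ and $gv=g'$.
Thus $uv$ is a morphism of spans $e\to e$ with $uvu=u$, and so $uv=1_U$.
\end{proof}

\begin{prop}\label{reversible}
A bicategory is equivalent to $\Span(\cE,\cD)$ for some pair $(\cE,\cD)$ if
and only if it is generic and satisfies Axiom \ref{ax3}.
\end{prop}

\begin{proof}
Suppose $\cC$ is generic and satisfies Axiom \ref{ax3}. By Proposition
\ref{canonical} and Lemmas \ref{groupoid} and \ref{full}, it is equivalent to
$\Span(\cS_{\cC})$ and $\cS_{\cC}$ is full. The category $\cV$ and its objects
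$1_X$ form a pair. Indeed, each $c$ has the morphism $s_c$, and the pullback
of any two morphisms $f$ and $g$ into $1_Y$ exists because it defines the
composite $(f,f);(g,g)$.

Conversely, $\Span(\cE,\cD)$ is generic by Lemma \ref{easy}. Given $(s,t)$,
let
\[
\gamma\colon(s,t)\To(s,t);(t,s);(s,t)
\]
be the 2-cell whose three projections are identities. The two factorizations
in Axiom \ref{ax3} have middle legs $t$ and $s$, as do the right and left
unitors respectively. The axiom follows by Remark \ref{fullgen}.
\end{proof}

\subsection{Universal factorizations are reflections}

We now turn to the universal property in Axiom \ref{ax1}. Let
$\delta\colon c\To l;r$ be a factorization through $Y$ in any bicategory.
Given $Y'$, choose one $\eta_i\colon1_Y\To h_i;k_i$ from each isomorphism
class of generic factorizations of $1_Y$ through $Y'$. Pasting with $\delta$
and $\eta_i$ defines a map
\begin{equation}\label{theta}
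\Theta\colon\sum_i\cC(l;h_i,\,a)\times\cC(k_i;r,\,b)\longrightarrow\cC(c,a;b)
\end{equation}
natural in $a$ and $b$. The next lemma should be compared with
\cite[Lemma 2.6.1]{WalSpans}, where genericity of $\cC$ is a hypothesis.

\begin{lem}\label{autogeneric}
The factorization $\delta$ is weakly universal if and only if all the maps
$\Theta$ are surjective, and universal if and only if they are all bijective.
In particular, a bicategory in which every 1-cell has a universal
factorization is generic.
\end{lem}

\begin{proof}
Each $\delta$-decomposition is isomorphic to one whose generic is some
$\eta_i$. Two of the latter are isomorphic only if they are equal, since a
generic factorization has no endomorphism but the identity. Thus the fibre of
$\Theta$ over $\gamma$ is the set of isomorphism classes of
$\delta$-decompositions of $\gamma$. For the last claim, note that the domain
of $\Theta$ is familial.
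\end{proof}

\begin{lem}\label{autoreversible}
In any bicategory, the condition of Axiom \ref{ax3} holds for $c$ if either
$c$ has a weakly universal factorization, or $c$ is isomorphic to a right
adjoint followed by a left adjoint.
\end{lem}

\begin{proof}
In both cases there are 2-cells $\delta\colon c\To l;r$,
$\eta\colon1\To h;k$ and $\eta'\colon1\To h';k'$ such that the factorizations
\[
(l;\eta;r)\delta\colon c\To(l;h);(k;r),\qquad
(l;\eta';r)\delta\colon c\To(l;h');(k';r)
\]
have morphisms to the right and left unitors respectively. In the first case
we take $\delta$-decompositions of the unitors. In the second we take an
isomorphism $\delta\colon c\To s^*;t$, where $s\dashv s^*$ and $t\dashv t^*$,
and let $\eta$ and $\eta'$ be the units for $t$ and $s$. The morphisms are
then given by $\delta^{-1}$ and the counits, by the triangle identities.

Now put $p=l;h$, $d=k;h'$, $q=k';r$ and $\gamma=(l;\eta;\eta';r)\delta$. The
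pair $(1_p,\,k;\eta';r)$ is a morphism from the first factorization above to
$\gamma\colon c\To p;(d;q)$. The pair $(l;\eta;h',\,1_q)$ is a morphism from
the second to $\gamma\colon c\To(p;d);q$.
\end{proof}

These two lemmas reduce the study of Axiom \ref{ax1} to the bicategories
$\Span(\cE,\cD)$, where we can calculate directly.

\begin{lem}\label{universal}
Let $(\cE,\cD)$ be a pair. Let $(s,t)$ be a 1-cell of $\Span(\cE,\cD)$ with
vertex $T$, and let $\delta\colon(s,t)\To l;r$ have middle leg
$u\colon T\to Y$.
\begin{enumerate}
\item If $\delta$ is weakly universal, then $u$ is a weak reflection into
$\cD$. The converse holds if $\delta$ is generic.
\item $\delta$ is universal if and only if it is generic and $u$ is a
reflection into $\cD$.
\item $\delta$ is an initial generic if and only if it is generic and $u$ is
a monic reflection into $\cD$.
\end{enumerate}
\end{lem}

\begin{proof}
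Write $\delta=\langle\lambda,\rho\rangle$. By Remark \ref{fullgen}, we may
take the $\eta_i$ to be the generics $1_Y\To(1,g);(g,1)$, indexed by
$g\colon Y\to Y'$. The spans $l;(1,g)$ and $(g,1);r$ have the same vertices
as $l$ and $r$. Using \eqref{pairing}, the map \eqref{theta} becomes
\begin{multline*}
\sum_{g\colon Y\to Y'}\Sp\big(l;(1,g),a\big)\times\Sp\big((g,1);r,b\big)\\
\longrightarrow
\sum_{h\colon T\to Y'}\Sp\big((s,h),a\big)\times\Sp\big((h,t),b\big),
\end{multline*}
sending $(g,\alpha,\beta)$ to $(gu,\alpha\lambda,\beta\rho)$.

If this map is always surjective, then taking $a=(s,h)$ and $b=(h,t)$ shows
that every $h$ has the form $gu$. The converse is clear when $\lambda$ and
$\rho$ are invertible, that is, when $\delta$ is generic. This proves (1).

A natural map between coproducts of representables is invertible exactly when
it is bijective on the indexing sets and invertible on each summand. Here the
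first condition, for all $Y'$, says that $u$ is a reflection. By the Yoneda
lemma, the second says that $\lambda$ and $\rho$ are invertible. This
proves (2).

Finally, a generic with middle leg $u$ is, up to isomorphism, the diagonal
$T\to T\times_YT$ of $u$. This is invertible exactly when $u$ is monic, which
proves (3).
\end{proof}

\subsection{The main theorem}

We can now establish the table of the introduction, beginning with the row in
which no axiom is assumed.

\begin{thm}\label{main}
For a bicategory $\cC$, the following conditions are equivalent:
\begin{enumerate}
\item $\cC$ is generic;
\item $\cC$ is equivalent to $\Span(\cS)$ for a multireflective span system
$\cS$;
\item $\cC$ is equivalent to $\Span(\cS)$ for a reduced multireflective span
system $\cS$.
\end{enumerate}
In \textup{(3)}, the category in which the spans are formed is necessarily
equivalent to $\cV(\cC)$.
\end{thm}

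\begin{proof}
Proposition \ref{canonical} gives $(1)\Rightarrow(3)$, the implication
$(3)\Rightarrow(2)$ is trivial, and Lemma \ref{easy} gives
$(2)\Rightarrow(1)$. The last claim is Lemma \ref{unique}.
\end{proof}

For any span system in $\cE$, the Yoneda embedding into the presheaf category
$\widehat{\cE}$ preserves the pullbacks which exist, and so induces a locally
fully faithful pseudofunctor $\Span(\cS)\to\Span(\widehat{\cE})$. Recall that
a span in a finitely complete category is a left adjoint exactly when its
left leg is invertible, and dually a right adjoint exactly when its right leg
is invertible \cite[\S1]{LWW}. Hence in any $\Span(\cS)$, left adjoints have
invertible left legs and right adjoints have invertible right legs. This
gives the following, whose second statement was proved in
\cite[Lemma 2.5.1]{WalSpans} under Axioms \ref{ax1} and \ref{ax2}.

\begin{cor}
Every generic bicategory admits a locally fully faithful pseudofunctor into
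the bicategory of spans in a presheaf category. In a generic bicategory,
every 2-cell between left adjoints is invertible.
\end{cor}

The next theorem covers the middle rows of the table. Its second part
characterizes the full sub-bicategories of B\'enabou's bicategories of spans.

\begin{thm}\label{pairs}
Let $\cC$ be a bicategory. In each case below, $\cC$ has the first property
if and only if it is equivalent to $\Span(\cE,\cD)$ for a pair with the
second.
\begin{enumerate}
\item $\cC$ is generic and satisfies Axiom \ref{ax3}; the pair is arbitrary.
\item $\cC$ is generic, satisfies Axiom \ref{ax3}, and its hom-categories
have pullbacks; $\cE$ has all pullbacks.
\item $\cC$ is generic and every 1-cell has a weakly universal factorization;
$\cD$ is weakly reflective.
\item Every 1-cell has a universal factorization; $\cD$ is reflective.
\item $\cC$ satisfies Axiom \ref{ax1}; $\cD$ is monoreflective.
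\end{enumerate}
Moreover, if $\cC$ has the first property, then every pair with
$\cC\simeq\Span(\cE,\cD)$ has the second.
\end{thm}

\begin{proof}
Part (1) is Proposition \ref{reversible}. By Lemmas \ref{autogeneric} and
\ref{autoreversible}, each of the other properties of $\cC$ implies that
$\cC$ is generic and satisfies Axiom \ref{ax3}. It therefore suffices to fix
a pair and compare the two properties for $\cC=\Span(\cE,\cD)$.

For (2), pullbacks in $\cE$ give pullbacks in each $\Sp(X,Z)$. Conversely,
given a cospan $A\to T\leftarrow B$ in $\cE$, choose $f\colon T\to X$ with
$X\in\cD$. The cospan lifts uniquely to a cospan over $(f,f)$ in $\Sp(X,X)$,
and so do all cones over it and all morphisms between those cones. Hence a
pullback of the lifted cospan is a pullback in $\cE$.

Every object $T$ of $\cE$ is the vertex of a 1-cell. Given such a 1-cell,
every $u\colon T\to Y$ with $Y\in\cD$ is the middle leg of a generic
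factorization, by Remark \ref{fullgen}. Parts (3), (4) and (5) now follow
from the three parts of Lemma \ref{universal}.
\end{proof}

Finally we return to $\Span(\cE)$ itself. With genericity added to (2), the
equivalence of (1) and (2) below is Walker's theorem. Condition (3) shows
that in his theorem the uniqueness and invertibility in Axiom \ref{ax1} can
be omitted, along with most of Axiom \ref{ax2}. Condition (4) is a
characterization which uses adjoints but no Beck condition.

\begin{thm}\label{spans}
For a bicategory $\cC$, the following conditions are equivalent:
\begin{enumerate}
\item $\cC\simeq\Span(\cE)$ for some category $\cE$ with pullbacks;
\item $\cC$ satisfies Axioms \ref{ax1} and \ref{ax2};
\item $\cC$ is generic, and every 1-cell has a weakly universal generic
factorization $c\To l;r$ for which the unitor $l\To l;1$ is generic;
\item all the functors $\cC(1_Y,-;-)$ are familial, and every 1-cell is
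isomorphic to a right adjoint followed by a left adjoint.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose first that $\cC=\Span(\cE)$, which is generic. By Lemma
\ref{universal}, its initial generics are the generics with invertible middle
leg. The factorizations $(s,t)\To(s,1);(1,t)$ then witness Axiom \ref{ax1}
and conditions (3) and (4). In the situation of Axiom \ref{ax2}, the right
leg of $l$ and the left leg of $h$ are invertible, by Remark \ref{fullgen}.
So the identity on $l;h$ has invertible projections and invertible middle
leg, and is an initial generic. The same holds for $k;r$. Thus (1) implies
the other conditions.

For the converses, we first check that (4) implies genericity. Let
$s\dashv s^*$ and $t\dashv t^*$, where $s$ and $t$ have domain $Y$. For
suitable families $h_i$ and $k_i$, the adjunctions give natural bijections
\begin{align*}
\cC(s^*;t,\ a;b)&\cong\cC\big(1_Y,\ (s;a);(b;t^*)\big)\\
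&\cong\sum_i\cC(h_i,\ s;a)\times\cC(k_i,\ b;t^*)\\
&\cong\sum_i\cC(s^*;h_i,\ a)\times\cC(k_i;t,\ b),
\end{align*}
as required. By Lemmas \ref{autogeneric} and \ref{autoreversible} and
Proposition \ref{reversible}, each of (2), (3) and (4) now allows us to
assume $\cC=\Span(\cE,\cD)$. It remains to show that each $T\in\cE$ is
isomorphic to an object of $\cD$, for then $\cE$ has pullbacks and
$\cC\simeq\Span(\cE)$. Choose a 1-cell $c=(s,t)$ with vertex $T$.

Under (3), we have $l\cong(s,u)$, where $u\colon T\to Y$ is the middle leg of
the given factorization of $c$. The right unitor of $(s,u)$ is
$\langle1,u\rangle\colon(s,u)\To(s,u);(1_Y,1_Y)$. As this is generic, $u$ is
invertible by Remark \ref{fullgen}.

Condition (2) implies (3). Indeed, $1_Y\To1_Y;1_Y$ is generic by Remark
\ref{fullgen}, and so gives a $\delta$-decomposition of any initial generic
$\delta\colon c\To l;r$ through $Y$. Axiom \ref{ax2} then shows that
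$l\To l;1$ is generic.

Under (4), $c$ is isomorphic to a composite, through some $Y\in\cD$, of a
span with invertible right leg followed by a span with invertible left leg.
The vertex of this composite is isomorphic to $Y$, so $T\cong Y$.
\end{proof}

\begin{rem}
No two rows of the table coincide. An ordinary category is a generic
bicategory, and satisfies Axiom \ref{ax3} only if it is a groupoid. For the
other rows we use the last statement of Theorem \ref{pairs}. In the category
of finite sets:
\begin{itemize}
\item the two-element sets are not weakly reflective, since no map from a
three-element set to a two-element set is injective;
\item the nonempty sets are weakly reflective, but the empty set has no
reflection into them;
\item the singletons are reflective but not monoreflective.
\end{itemize}
Lastly, let $\cE$ be the poset $\{0<1\}$ and let $\cD=\{1\}$, which is
monoreflective. Then $\Span(\cE,\cD)$ is the monoidal poset
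$(\{0<1\},\wedge,1)$, and it satisfies Axiom \ref{ax1}. The initial generic
of $0$ is $0\To0;0$, but the unitor $0\To0;1$ is not generic. So Axiom
\ref{ax2} does not follow from genericity and Axiom \ref{ax1}.
\end{rem}

\end{document}
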